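# Nine translates can touch a starlike disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Bezdek, K. Kuperberg and W. Kuperberg conjectured in 1995 that at most eight pairwise nonoverlapping translates of a starlike disk can touch it. We disprove this with an explicit polygon that is touched by nine translates. The polygon is strictly starlike: every ray from its centre meets its boundary exactly once. For all strictly starlike disks we lower the known upper bound from 35 to 12. We also show that the conjectured bound 8 holds for these disks when the translation vectors form a centrally symmetric set.

## 1. Introduction

A *disk* is a subset of $\mathbb R^2$ homeomorphic to the closed unit disk. Two disks *overlap* if their interiors meet. They *touch* if they meet but do not overlap. The *Hadwiger number* $H(S)$ of a disk $S$ is the largest number of pairwise nonoverlapping translates of $S$ that touch $S$.

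A disk $S$ is *starlike* if there is a point $c$ with $[c,a]\subset S$ for all $a\in S$. It is *strictly starlike* if $c$ can be chosen so that
$$c+\lambda(S-c)\subset\operatorname{int}S\qquad(0\le\lambda<1).$$
Equivalently, $S$ has a positive continuous radial function about $c$. This holds, for instance, whenever $S$ is starlike relative to every point of some nonempty open set.

**Previous results.** Grünbaum [5] proved that $H(S)=8$ for parallelograms and $H(S)=6$ for all other convex disks. Halberg, Levin and Straus [6] proved that $H(S)\ge6$ for every disk. Cheong and Lee [4] showed that $H$ is unbounded on the class of all disks. The following conjecture remained open.

**Conjecture** (A. Bezdek, K. Kuperberg and W. Kuperberg [2]; see also [3, §2.4]). *Every starlike disk $S$ satisfies $H(S)\le 8$.*

A. Bezdek [1] proved $H(S)\le75$ for starlike disks, and Lángi [8] improved this to $35$. For centrally symmetric starlike disks, Lángi [7] proved $H(S)\le12$. Swanepoel and Papez found a star of segments touched by more than eight noncrossing translates (see [8]), but that star has empty interior and is not a disk.

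**New results.** The conjecture is false.

**Theorem 1.** *There is a strictly starlike polygon $S$ with $H(S)\ge9$. It is the union of two triangles and two convex quadrilaterals with a common interior point.*

In the class containing this example, the conjectured bound cannot be exceeded by much.

**Theorem 2.** *Let $S$ be a strictly starlike disk, and let $S+x$ $(x\in X)$ be pairwise nonoverlapping translates touching $S$.*

1. *We have $|X|\le12$.*
2. *If $X=-X$, then $|X|\le8$. In particular, in a lattice packing of $S$ each translate touches at most eight others.*

No symmetry of $S$ is assumed in either part. Parallelograms show that part 2 is sharp.

Thus the largest Hadwiger number of a strictly starlike disk lies between $9$ and $12$, where the previous bounds were $8$ and $35$. We do not determine its exact value. The proof of Theorem 2 uses strictness, so for arbitrary starlike disks the bounds are now $9$ and $35$.

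## 2. The counterexample

In this section points are written $(s,t)$, and a star denotes the reflection $(s,t)^*=(t,s)$. Put
$$A=\operatorname{conv}\{(-20,0),\,(21,0),\,(0,-1)\},$$
$$B=\operatorname{conv}\{(-1,0),\,(14,-22),\,(19,-22),\,(22,-19)\},$$
$$S=A\cup A^*\cup B\cup B^*.$$
So $S$ is a thin cross along the coordinate axes, with two wider blades along the line $s+t=0$. We call $A,A^*,B,B^*$ the *pieces*.

The nine translation vectors are
$$v_1=(41,0),\quad v_2=(40,-22),\quad v_3=(38,-44),\quad v_4=(14,-43),\quad v_5=(-20,-20),$$
together with $v_1^*,v_2^*,v_3^*,v_4^*$. Put $v_0=(0,0)$.

### The polygon is strictly starlike

Let $c=(-\frac12,-\frac12)$. It is the midpoint of the vertex $(0,-1)$ of $A$ and the inner point $(-1,0)$ of the opposite side. It also lies strictly between the vertex $(-1,0)$ of $B$ and the inner point $(20,-21)$ of the side $[(19,-22),(22,-19)]$.

Hence $c$ is interior to $A$ and $B$, and since $c=c^*$, it is interior to all four pieces. The radial function of $S$ about $c$ is therefore the maximum of four positive continuous functions. So $S$ is a strictly starlike polygonal disk.

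### All nine translates meet $S$

Each $v_i$ is a difference of two points of $S$:
$$
\begin{aligned}
v_1&=(21,0)-(-20,0), & v_2&=(21,0)-(-19,22),\\
v_3&=(19,-22)-(-19,22), & v_4&=(14,-22)-(0,21),\\
v_5&=(-20,0)-(0,20).
\end{aligned}
$$
Since $S=S^*$, the same holds for each $v_i^*$.

### No two of the ten polygons overlap

Suppose that $S$ and $S+v$ overlap. Then the finitely many closed convex sets $K\cap(L+v)$, where $K$ and $L$ are pieces, cover a nonempty open set. One of them has an interior point, so $v\in\operatorname{int}(K-L)$. It therefore suffices to show that the relevant differences avoid the interiors of the sixteen sets $K-L$.

Whether $S$ and $S+v$ overlap is unchanged when $v$ is replaced by $-v$ or $v^*$. We may thus normalize each difference so that $s\ge|t|$. The normalized differences $v_i-v_j$ are:

| | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ |
|---|---|---|---|---|---|
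| $v_0$ | $(41,0)$ | $(40,-22)$ | $(44,-38)$ | $(43,-14)$ | $(20,20)$ |
| $v_1$ | | $(22,1)$ | $(44,3)$ | $(43,27)$ | $(61,20)$ |
| $v_2$ | | | $(22,2)$ | $(26,21)$ | $(60,-2)$ |
| $v_3$ | | | | $(24,-1)$ | $(58,-24)$ |
| $v_4$ | | | | | $(34,-23)$ |

Up to symmetry, the remaining differences are $v_i-v_j^*$ with $1\le i\le j\le4$. One of them is $v_1-v_1^*=(41,-41)$, and all the others have $s\ge57$.

Evaluating at the vertices gives the ranges of five linear functions on the pieces:

| | $s$ | $t$ | $s+t$ | $s-t$ | $2s+3t$ |
|---|---|---|---|---|---|
| $A$ | $[-20,21]$ | $[-1,0]$ | $[-20,21]$ | $[-20,21]$ | $[-40,42]$ |
| $A^*$ | $[-1,0]$ | $[-20,21]$ | $[-20,21]$ | $[-21,20]$ | $[-60,63]$ |
| $B$ | $[-1,22]$ | $[-22,0]$ | $[-8,3]$ | $[-1,41]$ | $[-38,-2]$ |
| $B^*$ | $[-22,0]$ | $[-1,22]$ | $[-8,3]$ | $[-41,1]$ | $[-3,28]$ |

Every inequality below comes from subtracting two rows of this table.

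On the interior of every $K-L$ we have $s<44$ and $s+t<41$. This excludes all differences except $(20,20)$ and the seven vectors
$$(22,1),\ (22,2),\ (24,-1),\ (34,-23),\ (40,-22),\ (41,-41),\ (43,-14).$$

Consider $(20,20)$ first. If $K$ or $L$ belongs to $\{B,B^*\}$, then $s+t\le29$ on $K-L$. On $A-A$ and $A-A^*$ we have $t\le20$. On $A^*-A$ and $A^*-A^*$ we have $s\le20$. So $(20,20)$ is interior to none of the sixteen sets.

The seven other vectors have $s\ge22$. Only six of the sets $K-L$ contain points with $s>22$, and we treat them in turn.

* On $\operatorname{int}(A-A)$ we have $|t|<1$. All seven vectors violate this.
* On $\operatorname{int}(A-B^*)$ we have
$$-23<t<1,\qquad 2s+3t<45,\qquad s-t<62,\qquad s<43.$$
The first condition leaves only $(24,-1)$, $(40,-22)$ and $(43,-14)$. These violate the second, third and fourth conditions, respectively.
* On $\operatorname{int}(B-A)$ we have $s+t<23$ and $t>-22$. The first condition leaves only $(34,-23)$, $(40,-22)$ and $(41,-41)$, which violate the second.
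* On $\operatorname{int}(B-A^*)$ and $\operatorname{int}(B-B)$ we have $s<23$ and $s+t<23$. The first condition leaves only $(22,1)$ and $(22,2)$, which violate the second.
* On $\operatorname{int}(B-B^*)$ we have $s+t<11$ and $s-t<82$. The first condition leaves only $(41,-41)$, which violates the second.

So the ten polygons are pairwise nonoverlapping, and all nine translates touch $S$. This proves Theorem 1. ∎

## 3. Lemmas for the upper bound

From now on, $S$ is any disk that is strictly starlike about the origin. Put
$$D=\operatorname{int}S-\operatorname{int}S.$$
Then $D=-D$, and $S+v$ overlaps $S$ exactly when $v\in D$. Since $S$ is the closure of its interior, we also have $D=\operatorname{int}S-S$. The hypothesis of Theorem 2 says that
$$X\subset(S-S)\setminus D,\qquad x-y\notin D\ \text{ for distinct }x,y\in X.$$

Call the vectors of $S$ *red* and those of $-S$ *blue*. A vector may have both colours. Every vector of $S-S$ is the sum of a red and a blue vector. Replacing $S$ by $-S$ *swaps the colours* and preserves $D$ and the hypothesis on $X$.

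Write $\langle a,b\rangle=\{\lambda a+\mu b:0\le\lambda,\mu\le1\}$. Strict starlikeness gives the following rule.

> **(R)** If one of $a,b$ is red and the other is blue, and $\lambda,\mu\in[0,1]$ are not both $1$, then $\lambda a+\mu b\in D$.

In particular, every red or blue vector lies in $D$, and no two points of $X$ lie on the same ray from the origin.

**Lemma 3.** *Let $y=p+r$ with $p$ red and $r$ blue, and suppose that $z,z-y\notin D$. If $a$ is red and the segment $[z,z+a]$ meets $[0,y]$, then $z+a\in\operatorname{conv}\{0,p,y\}$.*

*Proof.* By (R), the possibly degenerate triangle $W=\operatorname{conv}\{0,p,y\}\subset\langle p,r\rangle$ lies in $D\cup\{y\}$. Since $0\in D$, we have $z\ne y$, so $z\notin W$.

Suppose that $z+a\notin W$ as well. A segment that meets $[0,y]$ and has both ends outside $W$ also meets $[0,p]\cup[p,y]$. Hence $z+\lambda a$ equals $\mu p$ or $y-\mu r$ for some $\lambda\in(0,1)$ and $\mu\in[0,1]$. By (R), the first case gives $z\in D$ and the second gives $z-y\in D$. Both are contradictions. ∎

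**Lemma 4.** *Let $p$ be red, and let $r,r'$ be linearly independent blue vectors. If $p+\langle r,r'\rangle$ contains two distinct points $z,z'$ of $X$, then $\{z,z'\}=\{p+r,\,p+r'\}$.*

*Proof.* Write $z-z'=\alpha r+\beta r'$ with $|\alpha|,|\beta|\le1$. If $\alpha\beta\le0$, then (R) forces $|\alpha|=|\beta|=1$, which gives the stated pair. Otherwise we may assume that $\alpha,\beta>0$, and we derive a contradiction.

*Step 1: $z'\in\langle r,r'\rangle$.* Write $z=p+\lambda r+\mu r'$ with $\lambda,\mu\in[0,1]$. Among the representations
$$z'=\sigma p+\lambda'r+\mu'r',\qquad \sigma,\lambda',\mu'\in[0,1],$$
choose one with $\sigma$ minimal, and suppose that $\sigma>0$. Since $r,r'$ span the plane, minimality forces one of $\lambda',\mu'$ to be $0$ or $1$. If one of them is $0$, then the other is $1$, by (R) and $z'\notin D$. So in all cases $\max(\lambda',\mu')=1$.

With respect to $p,r,r'$, the vector $z-z'$ has the two coefficient triples
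$$(0,\alpha,\beta)\qquad\text{and}\qquad(1-\sigma,\ \lambda-\lambda',\ \mu-\mu').$$
One of the last two entries of the second triple is nonpositive. Move linearly from the first triple towards the second, and stop when one of the last two entries first vanishes. At that moment the other lies in $[0,1]$, and the first entry lies in $[0,1)$. By (R), $z-z'\in D$, which is false. Hence $\sigma=0$.

*Step 2.* Take coordinates with $r=(1,0)$ and $r'=(0,1)$. Then $z'=(\xi,\eta)$ and $z=(\xi+\alpha,\eta+\beta)$. Here $0<\xi,\eta\le1$, because $z'$ is not blue. The point $z'$ is not on the line $\ell$ through $0$ and $z$. Exchanging $r$ and $r'$ if necessary, assume that it lies below $\ell$.

Since $\beta\le1$, the vertical segment from $z'$ to $z'+r'$ crosses $[0,z]$ and ends strictly above $\ell$. Since $\xi\le1$, so does the horizontal segment from $z'$ to $z'-r$.

Write $z=a+b$ with $a$ red and $b$ blue. As $-r$ is red, Lemma 3 gives $z'-r\in\operatorname{conv}\{0,a,z\}$. With the colours swapped, it gives $z'+r'\in\operatorname{conv}\{0,b,z\}$. Thus both $a$ and $b$ lie strictly above $\ell$, contradicting $a+b\in\ell$. ∎

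**Lemma 5.** *Let $x=p+r$ and $y=p'+r'$, with $p,p'$ red, $r,r'$ blue and $\det(x,y)>0$. Put $m=p+r'$. Suppose that $z\in\langle x,y\rangle\setminus\{x,\,m,\,x+y\}$ and $z,z-y\notin D$. Then one of the following holds:*

* (a) *$z\in p+\langle r,r'\rangle$ and $\det(r,r')>0$;*
* (b) *$z\in x+y-\langle r,p'\rangle$ and $\det(r,p')>0$;*
* (c) *$z\in\operatorname{conv}\{x,\,x+y,\,x+r'\}$.*

*If also $z-x\notin D$, then* (b) *holds.*

*Proof.* Consider the four parallelograms
$$(0,p,m,r'),\quad (r',m,y+p,y),\quad (p,x,x+r',m),\quad (m,x+r',x+y,y+p)$$
and the four triangles
$$(0,x,p),\quad (y,0,r'),\quad (x+y,y,y+p),\quad (x,x+y,x+r').$$
Each is oriented by the listed order of its vertices and may be degenerate.

In the sum of their oriented boundaries, everything cancels except the boundary $(0,x,x+y,y)$ of $\langle x,y\rangle$. Winding numbers add, so every generic point of $\langle x,y\rangle$ lies in one of the eight polygons that is nondegenerate and positively oriented. The polygons are closed, so the same holds for every point of $\langle x,y\rangle$.

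The first two parallelograms are $\langle p,r'\rangle$ and $y+\langle p,-p'\rangle$. By (R), if $z$ were in either of them, then $z=m$. The first three triangles lie in $\langle p,r\rangle$, $\langle p',r'\rangle$ and $y+\langle p,r\rangle$. If $z$ were in one of them, (R) would give $z=x$, $z=y$ or $z=x+y$, respectively. All these values are excluded. The three remaining polygons give (a), (b) and (c).

Finally, the set in (a) equals $x+\langle -r,r'\rangle$, and the set in (c) lies in $x+\langle p',r'\rangle$. If $z-x\notin D$, then (a) forces $z=m$ and (c) forces $z=x+y$. So only (b) is possible. ∎

The next two propositions are all that the final count uses.

**Proposition 6.** *If $x,y\in X$ are linearly independent, then $\langle x,y\rangle$ contains at most one point of $X\setminus\{x,y\}$.*

*Proof.* Assume $\det(x,y)>0$ and use the notation of Lemma 5. Suppose that $z_1,z_2$ are two such points. Put $u_i=x+y-z_i$ and $d=u_1-u_2$, so that $d\notin D$.

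Apply Lemma 5 once as stated and once with the colours swapped. This gives
$$u_i=\alpha_ir+\beta_ip'=\gamma_ip+\delta_ir',\qquad \alpha_i,\beta_i,\gamma_i,\delta_i\in[0,1].$$
The exceptional points $z_i=x+y$ and $z_i=m$ are included by taking $(\alpha_i,\beta_i)=(0,0)$ and $(1,1)$. If $\det(r,p')\le0$, these are the only possibilities. The same applies to $(\gamma_i,\delta_i)$ and $\det(p,r')$.

Suppose that $(\alpha_1-\alpha_2)(\beta_1-\beta_2)\ge0$. By (R), after relabelling, $u_1=r+p'$ and $u_2=0$. Then $d=\gamma_1p+\delta_1r'$, so (R) also gives $u_1=p+r'$. Hence $2u_1=x+y$ and $z_2=2z_1$, which is impossible.

Therefore $(\alpha_1-\alpha_2)(\beta_1-\beta_2)<0$, and consequently $\det(r,p')>0$. In the same way, $(\gamma_1-\gamma_2)(\delta_1-\delta_2)<0$ and $\det(p,r')>0$.

Label the points so that $\alpha_1>\alpha_2$ and $\beta_1<\beta_2$. Then $\det(u_1,u_2)>0$, which forces $\gamma_1>\gamma_2$ and $\delta_1<\delta_2$. Put
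$$k=\frac{\alpha_2}{\alpha_1},\qquad l=\frac{\delta_1}{\delta_2},\qquad \sigma=\frac{1-k}{1-kl},\qquad\tau=l\sigma .$$
Then $k,l\in[0,1)$ and $0\le\tau<\sigma\le1$. Moreover,
$$(1-\sigma)\alpha_1=(1-\tau)\alpha_2,\qquad \sigma\delta_1=\tau\delta_2 .$$

Average the two expressions for $u_1$ with weights $1-\sigma,\sigma$, and those for $u_2$ with weights $1-\tau,\tau$. In the difference, $r$ and $r'$ cancel:
$$d=(\sigma\gamma_1-\tau\gamma_2)\,p+\bigl((1-\tau)\beta_2-(1-\sigma)\beta_1\bigr)(-p').$$
Both coefficients lie in $[0,1]$, so by (R) both equal $1$. This gives $\sigma=\gamma_1=1$ and $\tau=0$, and hence $\delta_1=0$. Thus $u_1=p$, so $z_1-y=r\in D$, a contradiction. ∎

For linearly independent $x,y$, define the half-open triangle
$$\Delta(x,y)=\{\lambda x+\mu y:\lambda,\mu\ge0,\ \lambda+\mu<1\}.$$

**Proposition 7.** *Let $y\in X$ and $x\in S-S$ be linearly independent. Then $\Delta(x,y)$ contains at most one point of $X$. If $x\in X$, it contains none.*

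The last assertion is essentially Lángi's convex position lemma [8, Lemma 1], whose proof also uses coverings by parallelograms. We prove both assertions.

*Proof.* Orient the plane so that $\det(x,y)>0$, and use the notation of Lemma 5. Let $f$ be the linear function with $f(x)=f(y)=1$. Then
$$f(p)+f(r)=f(p')+f(r')=1.$$
Every $z\in X\cap\Delta(x,y)$ satisfies $0<f(z)<1$ and $z,z-y\notin D$.

*Case 1: $f(r),f(r')>1$, or $f(p),f(p')>1$.* Swapping the colours if necessary, assume the former. For $f(v)>0$, put $\hat v=v/f(v)$. Order the line $\{f=1\}$ so that $x<y$.

Let $z\in X\cap\Delta(x,y)$. By (R), $z$ lies in neither $\operatorname{conv}\{0,x,r\}$ nor $\operatorname{conv}\{0,y,r'\}$. So the point $\hat z\in[x,y]$ lies on neither of the segments $[x,\hat r]$ and $[y,\hat r']$. It follows that
$$\hat r<\hat z<\hat r',\qquad x<\hat z<y.$$
In particular, $r,r'$ are independent and $z\in\langle r,r'\rangle$. Since $r,r'\notin\Delta(x,y)$, Lemma 4 with red vector $0$ shows that there is at most one such $z$.

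If $x\in X$, then the roles of $x$ and $y$ are symmetric, and we may assume $f(r)\ge f(r')$. From $\hat r<\hat z<y$ and $f(z)<1$ we get $z=\alpha r+\beta y$ with $0<\alpha,\beta<1$. So $[z,z-r]$ meets $[0,y]$, and Lemma 3 gives $z-r\in\operatorname{conv}\{0,p',y\}$. The minimum of $f$ on this triangle is $f(p')$, whereas
$$f(z-r)<1-f(r)\le1-f(r')=f(p').$$
So no such $z$ exists.

*Case 2: Case 1 does not hold.* Swapping the colours if necessary, assume $f(r)+f(p')\le1$. If $f(r)>1$, then $f(p')<0$ and $f(r')>1$, which is Case 1. So $f(r)\le1$, and similarly $f(p')\le1$.

Hence $f\le1$ on $\langle r,p'\rangle$, and $f\ge1$ on $x+y-\langle r,p'\rangle$. The latter set contains $m$, $x+y$ and $x+r'$. Thus $f\ge1$ at the three exceptional points of Lemma 5 and on the sets in (b) and (c). Every $z\in X\cap\Delta(x,y)$ therefore satisfies (a) and does not satisfy (b).

Since $p+r=x\notin\Delta(x,y)$, Lemma 4 allows at most one such point. If $x\in X$, then $z-x\notin D$, and the last assertion of Lemma 5 allows none. ∎

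## 4. Proof of Theorem 2

The set $X$ is finite, since the translates form a packing in a bounded region. If $X$ lies on a line through the origin, then $|X|\le2$. Otherwise, as in the usual construction of an Auerbach basis, choose $e_1,e_2\in X$ maximizing $|\det(e_1,e_2)|$ and use them as the coordinate basis. Then $X\subset[-1,1]^2$.

For $j=1,2$, choose $w_j\in X$ with the smallest $j$-th coordinate. If $X=-X$, take $w_j=-e_j$. If the $j$-th coordinate of $w_j$ is negative and $w_j$ is not a multiple of $e_j$, put
$$E_j=X\cap\Delta(-e_j,w_j).$$
Otherwise put $E_j=\emptyset$. Since $-e_j\in S-S$, Proposition 7 gives $|E_j|\le1$.

Let $X'=X\setminus(E_1\cup E_2)$. A point of $E_j$ has negative $j$-th coordinate, so $e_1,e_2\in X'$.

**Claim.** *Each closed coordinate quadrant $Q$ contains at most three points of $X'$.*

Let $\xi,\eta$ be the two coordinate functions, with signs chosen so that both are nonnegative on $Q$. List the points of $X'\cap Q$ as $z_1,\dots,z_k$ in order of increasing slope $\eta/\xi\in[0,\infty]$. The slopes are distinct. We may assume $k\ge2$, so that $\xi(z_1)>0$ and $\eta(z_k)>0$.

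We first show that $\xi(z_i)\le\xi(z_1)$ for all $i$. Suppose that this fails for some $i$. Let $w=e_1$ if $Q$ lies in the right half-plane, and $w=w_1$ otherwise. Then $w$ maximizes $\xi$ on $X$, so
$$0<\xi(z_1)<\xi(z_i)\le\xi(w)\le1 .$$
There are two possibilities.

* The slope of $w$ is at most that of $z_1$. Then $w$ and $z_i$ are independent, and $z_1$ is a nonnegative combination of them. Comparing values of $\xi$ shows that the coefficients sum to less than $1$. So $z_1\in\Delta(w,z_i)$, contrary to Proposition 7.
* The slope of $w$ exceeds that of $z_1$. Then $w$ is not a multiple of $e_1$, so $Q$ lies in the left half-plane, $w=w_1$ and $\xi(-e_1)=1$. Now $z_1$ is a nonnegative combination of $-e_1$ and $w_1$, again with coefficient sum less than $1$. So $z_1\in E_1$, contrary to $z_1\in X'$.

Thus $\xi(z_i)\le\xi(z_1)$ for all $i$. Exchanging the coordinates gives $\eta(z_i)\le\eta(z_k)$ for all $i$.

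Each $z_i$ can be written as $\alpha z_1+\beta z_k$ with $\alpha,\beta\ge0$. The two inequalities give $\alpha\le1$ and $\beta\le1$. So all the $z_i$ lie in $\langle z_1,z_k\rangle$, and Proposition 6 gives $k\le3$. This proves the claim.

Now sum over the four quadrants. Each of $e_1,e_2$ is counted twice, so $|X'|\le12-2=10$. Hence $|X|\le|X'|+2\le12$.

If $X=-X$, then $E_1=E_2=\emptyset$, and all four points $\pm e_1,\pm e_2$ are counted twice. Hence $|X|\le12-4=8$. In a lattice packing, the vectors of the translates touching $S$ form such a symmetric set. ∎
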